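\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\Lie{\mathcal{L}}
\newcommand\dd{\mathrm{d}}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\title[Non-rigidity of Euler flows]{On the non-rigidity and generic inextendibility of Euler flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider the Euler equations
\[ \partial_t u + \nabla_u u = -\grad p, \qquad \Div u = 0 \]
on compact Riemannian manifolds. Tao studied the incompressible flows on a manifold $M$ that are horizontal components of solutions on a warped product of $M$ with a torus. He proved that they form a set of the first category when $\dim M \geq 3$, and a somewhere dense set when $M$ is a torus. We give a short proof of both statements. The second comes from one application of the theorem on smooth dependence for ordinary differential equations, in a single Sobolev space and without energy estimates. The proof of the first also covers dimension two, which Tao left open.
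\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $d \geq 2$ which is compact, connected, orientable and without boundary. We fix $0<T<\infty$ and write $\T = \R/\Z$. A \emph{flow} on $M$ is a smooth time-dependent vector field $u(t,x)$, $0 \leq t \leq T$. It is \emph{incompressible} if $\Div u = 0$, and it is an \emph{Euler flow} if
\begin{equation}\label{euler}
\partial_t u + \nabla_u u = -\grad p, \qquad \Div u = 0
\end{equation}
for some $p \in C^\infty([0,T] \times M)$.

In local coordinates we sum over repeated indices $i,j,l \in \{1,\dots,d\}$ unless we say otherwise. We put $\sigma = \sqrt{\det(g_{ij})}$, so that $\Div u = \sigma^{-1}\partial_i(\sigma u^i)$. The one-form $g_{ij}u^i\,\dd x^j$ is denoted by $u^\flat$, the inverse of $\flat$ by $\sharp$, and the exterior derivative in the space variables by $\dd$.

Tao proposed to approach the blowup problem for \eqref{euler} by showing that, when the manifold is allowed to vary, these equations can imitate very general dynamics. In \cite{tao1} he embedded in them every homogeneous quadratic ODE that conserves a positive definite quadratic form. Later results of this kind include the approximate embedding of finite-dimensional dynamics by Torres de Lizaur \cite{tdl} and the universality of steady solutions proved by Cardona, Miranda, Peralta-Salas and Presas \cite{cmpp}. (Blowup from smooth data in three dimensions has recently been announced; see for instance \cite{abc}.) Our subject is the main theorem of \cite{tao2}, which uses the following definitions.

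An \emph{extension} of $(M,g)$ is a manifold $\tilde M = M \times \T^m$, $m \geq 0$, with a smooth Riemannian metric
\begin{equation}\label{metric}
\tilde g = g + \sum_{s=1}^m \tilde g_{ss}(x)\,(\dd\theta^s)^2, \qquad \prod_{s=1}^m \tilde g_{ss} = 1.
\end{equation}
An \emph{extension} of a flow $u$ is a flow on such an $\tilde M$ of the form
\begin{equation}\label{ext}
\tilde u = u + \sum_{s=1}^m \tilde u^s(t,x)\,\frac{\partial}{\partial\theta^s}.
\end{equation}
We call $u$ \emph{extendible} if one of its extensions is an Euler flow.

\begin{theorem}[Main theorem]\label{main}
Give the space $\F$ of incompressible flows on $M$ the topology of $C^\infty$ convergence on $[0,T] \times M$, and let $\E \subset \F$ consist of the extendible ones.
\begin{itemize}
\item[(i)] (Generic inextendibility) The set $\E$ is of the first category in $\F$.
\item[(ii)] (Non-rigidity) If $M = \T^d$, with any metric $g$, then the closure of $\E$ contains a non-empty open subset of $\F$.
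\end{itemize}
\end{theorem}

This is the theorem of \cite{tao2}, except that (i) is proved there for $d \geq 3$ and left open for $d=2$. We keep three ideas from that paper, and prove everything we need about them. They are the reduction to a system of Boussinesq type, the counting of Taylor coefficients in (i), and, in (ii), the plan of writing the acceleration as a function of label and position and then truncating its Fourier series.

For (i), Tao solves the reduced system for the time derivatives. The pressure then remains a free function of $d+1$ variables, and has to be outnumbered by realising all divergence-free jets as jets of flows. We solve for a \emph{space} derivative instead. This determines the pressure too, so that all the free data are functions of $d$ variables, and a single component of $u$ outnumbers them.

For (ii), most of the work in \cite{tao2} goes into showing that the truncation changes the solution only slightly. That argument combines energy estimates of every order, a pressure estimate, a continuity argument, and an adaptation of the local existence theory for the Euler equations. We use none of these. We place the truncations in a family that is smooth in a parameter $\eps$, and write the system as an ODE in one Banach space, with a translation of the labels as a second parameter. Smooth dependence on the two parameters gives existence up to time $T$, smoothness, and $C^\infty$ convergence all at once.

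The tools in this last step have a long history. Treating the Lagrangian Euler equations as an ODE goes back to Lichtenstein and G\"unther, and on manifolds to Ebin and Marsden \cite{em}. Our ODE is based on Weber's formula \cite{weber}. It is closest to those of Shnirelman \cite{shn} and Reiterer \cite{rei}, who invert a div-curl system in Lagrangian coordinates for the unforced equations in flat three-dimensional geometry. Deriving spatial regularity from a symmetry is also an idea of \cite{em}, and is known in parabolic theory as Angenent's parameter trick \cite{ang}. We do not quote any theorem about fluid equations. The analytic input consists of the extension of smooth functions across a smooth boundary and three textbook facts stated in Section \ref{nonrigid}.

\section{Expressing the Euler equations in terms of one-forms}

For a flow $u$, let $D_t = \partial_t + \Lie_u$ act on functions and forms, where $\Lie$ is the Lie derivative. Because
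\begin{equation}\label{lie}
\Lie_u u^\flat = (\nabla_u u)^\flat + \tfrac12\,\dd |u|^2,
\end{equation}
an incompressible flow is an Euler flow precisely when $D_t u^\flat$ is exact. Here and below, ``exact'' means that there is a primitive which is smooth in space and time.

Let $u$ be incompressible and let $\tilde u$ be an extension \eqref{ext}. The product condition in \eqref{metric} gives $\det \tilde g = \det g$, so $\tilde u$ is incompressible too. Put $h_s = 1/\tilde g_{ss}$ and $w_s = \tilde g_{ss}\tilde u^s$. Then $\tilde u^\flat = u^\flat + \sum_s w_s\,\dd\theta^s$ and $\Lie_{\tilde u}\,\dd\theta^s = \dd(h_s w_s)$. Since $w_s\,\dd(h_s w_s) = \frac12 w_s^2\,\dd h_s + \dd(\frac12 h_s w_s^2)$, we get
\[
(\partial_t + \Lie_{\tilde u})\tilde u^\flat
= \Big( D_t u^\flat + \sum_s \tfrac12 w_s^2\,\dd h_s \Big)
+ \sum_s (D_t w_s)\,\dd\theta^s + \dd \sum_s \tfrac12 h_s w_s^2 .
\]
If this form is exact, then integration over the $\theta^s$ circles and restriction to $\theta = 0$ show that
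\begin{equation}\label{crit}
D_t w_s = 0 \text{ for all } s, \qquad D_t u^\flat + \sum_s \tfrac12 w_s^2\,\dd h_s \text{ is exact on } M.
\end{equation}
The converse is immediate. So $\tilde u$ is an Euler flow if and only if \eqref{crit} holds. This gives Tao's criterion.

\begin{proposition}\label{reduce}
A flow $u \in \F$ is extendible if and only if, for some $m \geq 0$, there are $h_1,\dots,h_m \in C^\infty(M)$ and $p,\rho_1,\dots,\rho_m \in C^\infty([0,T] \times M)$ with
\begin{equation}\label{bous}
D_t u^\flat + \sum_{s=1}^m \rho_s\,\dd h_s = -\dd p, \qquad D_t \rho_s = 0 \quad (1 \leq s \leq m).
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{crit} holds, take $\rho_s = w_s^2/2$. Conversely, assume \eqref{bous}. Adding constants to the $h_s$ and $\rho_s$ only changes $p$, so we may suppose that all of them are positive. Set $w_s = \sqrt{2\rho_s}$ for $s \leq m$, and add one more index with $w_{m+1} = 0$ and $h_{m+1} = (h_1 \cdots h_m)^{-1}$. Then $\tilde g_{ss} = 1/h_s$ and $\tilde u^s = h_s w_s$ define an extension that satisfies \eqref{crit}.
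\end{proof}

\section{Generic inextendibility}

In this section we prove Theorem \ref{main}(i). Let $\E_m$ be the set of $u \in \F$ for which \eqref{bous} can be solved with a given $m$. By Proposition \ref{reduce}, it is enough to show that each $\E_m$ is of the first category.

Fix a coordinate cube $(-1,1)^d$ in $M$, the point $z = (T/2,0)$ of spacetime, and an integer $N$. Let $\mathcal P_N$ be the space of polynomials in $(t,x)$ of degree at most $N$. Let $\pi \colon \F \to \mathcal P_N$ send $u$ to the Taylor polynomial at $z$ of the component $u^1$.

The map $\pi$ is onto. Indeed, let $\chi$ be a smooth function compactly supported in the cube and equal to $1$ near $0$. Given $P \in \mathcal P_N$, set
\[
\psi = \chi(x) \int_0^{x^2} (\sigma P)(t,x^1,y,x^3,\dots,x^d)\,\dd y, \qquad
u = \frac1\sigma \Big( \partial_2\psi\,\frac{\partial}{\partial x^1} - \partial_1\psi\,\frac{\partial}{\partial x^2} \Big).
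\]
This flow, extended by zero, is incompressible and has $u^1 = P$ near $z$. Thus $\pi$ is a continuous linear map with a continuous linear right inverse, and in particular it is open.

Now let $u \in \E_m$ with $u^1(z) \neq 0$. Using \eqref{lie} and absorbing $\frac12|u|^2$ into $p$, we write incompressibility and \eqref{bous} in coordinates:
\begin{align}
\partial_j u^j + u^j \partial_j \log\sigma &= 0, \label{c1}\\
\partial_t u^i + u^j\partial_j u^i + \Gamma^i_{jl}u^j u^l + g^{ij}\Big(\partial_j p + \sum_s \rho_s \partial_j h_s\Big) &= 0, \label{c2}\\
\partial_t \rho_s + u^j \partial_j \rho_s &= 0. \label{c3}
\end{align}
Where $u^1 \neq 0$, these equations can be solved for the $x^1$ derivatives of all the unknowns. First \eqref{c1} gives $\partial_1 u^1$. Then \eqref{c2} with $i=1$ gives $\partial_1 p$, because $g^{11} > 0$. Finally, after division by $u^1$, \eqref{c2} with $i \geq 2$ gives $\partial_1 u^i$ and \eqref{c3} gives $\partial_1\rho_s$. Write $W = (u,p,\rho_1,\dots,\rho_m)$, $h = (h_1,\dots,h_m)$ and $\partial' = (\partial_t,\partial_2,\dots,\partial_d)$. We have shown that near $z$
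\begin{equation}\label{sideways}
\partial_1 W = G(x, W, \partial' W, \partial h),
\end{equation}
where $G$ is smooth on $\{u^1 \neq 0\}$ and depends only on $m$, $g$ and the chart.

By the \emph{data} of the solution we mean the values at $z$ of the derivatives $(\partial')^\gamma W$ and $\partial_x^\gamma h$ with $|\gamma| \leq N$. In both cases $\gamma$ has $d$ entries. So the data form a point of the open set $\Omega = \{u^1(z) \neq 0\}$ in $\R^n$, where
\[ n = (d+1+2m)\binom{N+d}{d}. \]
Each derivative $\partial_1^r(\partial')^\gamma W(z)$ with $r + |\gamma| \leq N$ is a fixed smooth function of the data. This follows by induction on $r$: when $\partial_1^{r-1}(\partial')^\gamma$ is applied to \eqref{sideways}, the right side contains only derivatives of $W$ and $h$ of order at most $N$, and those of $W$ involve $\partial_1$ at most $r-1$ times. Hence there is a smooth map $\Psi \colon \Omega \to \mathcal P_N$ such that
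\[ \pi(\E_m) \subset \{P \in \mathcal P_N : P(z) = 0\} \cup \Psi(\Omega). \]

Choose $N$ so large that
\[ \dim \mathcal P_N = \frac{N+d+1}{d+1}\binom{N+d}{d} > n. \]
Then $\Psi$ maps each compact cube in $\Omega$ to a compact set of measure zero. So $\pi(\E_m)$ is covered by countably many closed sets with empty interior. As $\pi$ is continuous and open, their preimages are closed sets with empty interior in $\F$, and they cover $\E_m$. This proves (i).

\section{Non-rigidity}\label{nonrigid}

We turn to Theorem \ref{main}(ii). Let $M = \T^d$ with its standard coordinates, and define
\[ U = \{ u \in \F : 0 < u^i < 1/T \text{ on } [0,T] \times M \text{ for } i = 1,\dots,d \}. \]
This set is open, and it contains $c\,\sigma^{-1}\sum_i \partial/\partial x^i$ for small $c>0$. We will show that it lies in the closure of $\E$. (It includes the set used in \cite{tao2}, on which $1/(8T) < u^i < 1/(4T)$.)

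The \emph{trajectory map} $X(t,a)$ of a flow $u$ is defined by $\partial_t X = u(t,X)$ and $X(0,a) = a$. Its spatial inverse $A(t,x)$ is the \emph{labels map}. We have
\begin{equation}\label{pull}
\partial_t (X^*\omega) = X^*(D_t\omega)
\end{equation}
for every time-dependent form or function $\omega$. In particular $D_t(f \circ A) = 0$ for $f \in C^\infty(M)$. For a function $\Phi(a,x)$ on $M \times M$, the symbol $\partial_j\Phi$ will always mean $\partial\Phi/\partial x^j$.

We first show that every flow in $U$ is driven by a potential which depends on the label.

\begin{lemma}\label{potential}
For each $u \in U$ there is $\Phi \in C^\infty(M \times M)$ with
\begin{equation}\label{driven}
D_t u^\flat + (\partial_j\Phi)(A(t,x),x)\,\dd x^j = 0.
\end{equation}
\end{lemma}

\begin{proof}
Write $D_t u^\flat = \alpha_j\,\dd x^j$, and fix an index $i$, which is not summed. Along a trajectory, $X^i$ has positive time derivative and increases by less than $1$ in total. Therefore $(t,a) \mapsto (a,X^i(t,a))$ is a diffeomorphism from $[0,T] \times M$ onto a compact domain with smooth boundary in $M \times \T$. A smooth function on such a domain extends smoothly to the ambient manifold \cite{seeley}. So there is $\phi_i(a,y)$ in $C^\infty(M \times \T)$ with
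\[ \phi_i(a,X^i(t,a)) = -\int_0^t \alpha_i(t',X(t',a))\,\partial_t X^i(t',a)\,\dd t'. \]
Differentiating in $t$ and dividing by $\partial_t X^i$ gives $(\partial_y\phi_i)(a,X^i) = -\alpha_i(t,X)$. Now take $\Phi(a,x) = \sum_i \phi_i(a,x^i)$.
\end{proof}

Fix $u \in U$ and such a $\Phi$. Choose a real, even $\eta \in C_c^\infty(\R^{2d})$ with $\eta(0) = 1$, and truncate the Fourier series of $\Phi$ by setting
\[ \Phi_\eps(a,x) = \sum_{\nu \in \Z^{2d}} \eta(\eps\nu)\,\hat\Phi(\nu)\,e^{2\pi \sqrt{-1}\,\nu\cdot(a,x)}. \]
The coefficients $\hat\Phi(\nu)$ decay rapidly, so $\Phi_\eps(a,x)$ is smooth in $(\eps,a,x) \in \R \times M \times M$, and $\Phi_0 = \Phi$. For $\eps \neq 0$ it is a real trigonometric polynomial, and hence a finite sum $\sum_s f_s(a)h_s(x)$ with real smooth factors.

Suppose that $\eps \neq 0$ and that a flow $u_\eps \in \F$, with labels map $A_\eps$, satisfies
\begin{equation}\label{perturbed}
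(\partial_t + \Lie_{u_\eps})u_\eps^\flat + (\partial_j\Phi_\eps)(A_\eps(t,x),x)\,\dd x^j = -\dd p_\eps
\end{equation}
for some smooth $p_\eps$. This is \eqref{bous} with $\rho_s = f_s \circ A_\eps$, so $u_\eps \in \E$. The next theorem supplies such flows, and their joint smoothness implies that $u_\eps \to u$ in $\F$ as $\eps \to 0$. It therefore completes the proof of Theorem \ref{main}(ii).

\begin{theorem}[Stability]\label{stab}
Let $\Phi_\eps(a,x)$ be smooth on $\R \times M \times M$, and let $u \in \F$ satisfy \eqref{driven} with $\Phi = \Phi_0$. Then there are $\delta > 0$ and solutions $(u_\eps,p_\eps)$ of \eqref{perturbed}, smooth in $(\eps,t,x) \in (-\delta,\delta) \times [0,T] \times M$, such that $\Div u_\eps = 0$ and $u_\eps|_{\eps=0} = u$.
\end{theorem}

We use the following standard facts. In the first two, $k$ is any integer greater than $d/2$, and $H^k$ is the $L^2$ Sobolev space on $M$.
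\begin{itemize}
\item[(S)] The space $H^k$ embeds in $C^0$, and multiplication is bounded on it. If $O \subset \R^n$ is open and $G \in C^\infty(M \times O)$, then $f \mapsto G(\cdot,f(\cdot))$ is a smooth map from $\{f \in H^k(M;\R^n) : f(M) \subset O\}$ to $H^k$. See \cite[\S\S 9, 11]{palais}.
\item[(E)] For a function $f \in H^{k-1}$ of Riemannian mean zero, the equation $\Div\grad r = f$ has a solution $r \in H^{k+1}$, unique up to a constant. An $H^k$ one-form whose Hodge Laplacian lies in $H^{k-1}$ belongs to $H^{k+1}$. See \cite[Chapter 5]{taylor}.
\item[(O)] A smooth vector field on an open subset of a Banach space has unique maximal integral curves. Its flow has an open domain and is smooth there. See \cite[Chapter IV]{lang}. Parameters are covered by treating them as unknowns with zero time derivative.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{stab}]
Fix one integer $k > d/2$ for the whole proof. The unknowns will be the trajectory map $X$ and a one-form $\xi$ that equals $X^*u_\eps^\flat$ up to an exact form.

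\medskip
\emph{Step 1: recovering the velocity from $X$ and $\xi$.}
Let $\mathcal D$ be the set of maps $X = \id + Y$, with $Y \in H^{k+1}(M;\R^d)$, whose Jacobian matrix $DX$ has positive determinant everywhere. This is an open condition on $Y$. Each $X \in \mathcal D$ induces a $C^1$ covering map of $M$ of degree one, that is, a diffeomorphism.

Let $Z$ be the Banach space of one-forms $\xi$ with finite norm $\|\xi\|_{H^k} + \|\dd\xi\|_{H^k}$. The identity $\dd(f\,\dd X^j) = \dd f \wedge \dd X^j$ contains no second derivatives of $X$. Together with (S), it shows that
\begin{equation}\label{key}
f \mapsto f\,\dd X^j \quad \text{is a bounded operator } H^{k+1} \to Z,
\end{equation}
and that this operator is a continuous affine function of $X$. This is the reason why no derivative is lost below.

For $X \in \mathcal D$ define $L_X \colon H^{k+1}(M;\R^d) \times H^{k+1} \to Z \times H^k$ by
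\[
L_X(V,q) = \Big( g_{ij}(X)V^i\,\dd X^j + \dd q,\ \ \tr\big(DV\,(DX)^{-1}\big) + V^i(\partial_i\log\sigma)(X) + \bar q \Big),
\]
where $\bar q$ is the Lebesgue mean of $q$ on $\T^d$. By (S) and \eqref{key}, $L_X$ is a bounded linear operator which depends smoothly on $X$ in the operator norm. When $X$ is smooth, the chain rule gives
\begin{equation}\label{meaning}
L_X(v \circ X, q) = \big( X^*v^\flat + \dd q,\ (\Div v) \circ X + \bar q \big).
\end{equation}

We claim that $L_X$ is invertible whenever $X$ is smooth. Pullback by $X$ is then an isomorphism of each of our spaces. Writing $q = r \circ X$, we must therefore show that for $(\beta,f) \in Z \times H^k$ the system
\[ v^\flat + \dd r = \beta, \qquad \Div v + \overline{r \circ X} = f \]
has exactly one solution $(v,r)$ of class $H^{k+1}$. Let $c$ be the Riemannian mean of $f$. By the divergence theorem, the system is equivalent to
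\[ \overline{r \circ X} = c, \qquad \Div\grad r = \Div\beta^\sharp - f + c, \qquad v^\flat = \beta - \dd r. \]
By (E) these equations have a unique solution with $r \in H^{k+1}$ and $v \in H^k$. Moreover $\dd v^\flat = \dd\beta$ and $\Div v = f - c$ both lie in $H^k$. So the Hodge Laplacian of $v^\flat$ lies in $H^{k-1}$, and $v \in H^{k+1}$ by (E). This proves the claim.

Let $\mathcal O$ be the set of $X \in \mathcal D$ for which $L_X$ is invertible. Invertible operators form an open set on which inversion is smooth. Hence $\mathcal O$ is open, and $L_X^{-1}$ depends smoothly on $X \in \mathcal O$.

\medskip
\emph{Step 2: the ODE.}
For $b \in \R^d$ let $\tau_b$ denote translation of the label, $(\tau_b f)(a) = f(a+b)$. In particular $\tau_b(\id + Y) = \id + b + \tau_b Y$. Consider the following initial value problem for $(X,\xi) \in \mathcal O \times Z$, with parameters $(\eps,b)$:
\begin{equation}\label{ode}
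\begin{aligned}
(\partial_t X, q) &= L_X^{-1}(\xi,0), & X(0) &= \tau_b\,\id,\\
\partial_t \xi &= -(\partial_j\Phi_\eps)(a+b,X)\,\dd X^j, \qquad & \xi(0) &= \tau_b\,u^\flat(0).
\end{aligned}
\end{equation}
Here $q$ is just a name for the second component of $L_X^{-1}(\xi,0)$. The right sides are smooth in $(\eps,b,X,\xi)$. For the first this is Step 1. For the second it follows from \eqref{key} and from (S) in $H^{k+1}$, with $\eps$ and $b$ regarded as constant functions. The initial values depend smoothly on $b$, because $u(0)$ is smooth.

For $(\eps,b) = (0,0)$ we already know a solution on $[0,T]$: let $X$ be the trajectory map of $u$, and take $\xi = X^*u^\flat$ and $q = 0$. Indeed, each $X(t)$ is smooth and so lies in $\mathcal O$, the first equation holds by \eqref{meaning}, and the second holds by \eqref{pull} and \eqref{driven}. By (O), there is $\delta > 0$ such that for $|\eps|,|b| < \delta$ the problem \eqref{ode} has a unique solution
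\[ S_{\eps,b} = (X_{\eps,b},\xi_{\eps,b},q_{\eps,b}) \]
on all of $[0,T]$. It is a smooth function of $(\eps,b,t)$ with values in $\mathcal O \times Z \times H^{k+1}$.

\medskip
\emph{Step 3: smoothness in space.}
The label $a$ does not appear explicitly in the definition of $L_X$, so $L_{\tau_b X}\,\tau_b = \tau_b L_X$. It follows that $\tau_b$ preserves $\mathcal O$, and that $\tau_b S_{\eps,0}$ solves \eqref{ode} with parameters $(\eps,b)$. By uniqueness,
\[ S_{\eps,0}(t,a+b) = S_{\eps,b}(t,a). \]
Fix $a$. Evaluation at $a$ is a bounded linear functional on $H^k$, so the right side is smooth in $(\eps,t,b)$. Since $a$ is arbitrary, $S_{\eps,0}(t,a)$ is a smooth function of $(\eps,t,a)$ for $|\eps|<\delta$ and $0 \leq t \leq T$.

\medskip
\emph{Step 4: return to Eulerian variables.}
Write $(X,\xi,q) = S_{\eps,0}$, let $A_\eps(t)$ be the inverse of $X(t)$, and set
\[ u_\eps = (\partial_t X) \circ A_\eps, \qquad p_\eps = (\partial_t q) \circ A_\eps. \]
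These are smooth in $(\eps,t,x)$ by Step 3 and the inverse function theorem. The flow $u_\eps$ has trajectory map $X$, and it equals $u$ when $\eps = 0$. By \eqref{meaning}, the first equation in \eqref{ode} says that
\[ X^*u_\eps^\flat + \dd q = \xi, \qquad \Div u_\eps = -\bar q. \]
Thus $\Div u_\eps$ is constant in space, and so it vanishes by the divergence theorem. Differentiating the other identity in time and using \eqref{pull} and \eqref{ode}, we obtain
\[ X^*\big( (\partial_t + \Lie_{u_\eps})u_\eps^\flat \big) + \dd\,\partial_t q = -(\partial_j\Phi_\eps)(a,X)\,\dd X^j. \]
The pullback of this equation by $A_\eps$ is \eqref{perturbed}.
\end{proof}

\end{document}
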